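\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mydef}{DEFINITION}
\newtheorem{thm}{THEOREM}
\newtheorem{cor}{COROLLARY}
\newtheorem{lem}{Lemma}
\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\spec{\operatorname{spec}}
\newcommand\dist{\operatorname{dist}}
\newcommand\re{\operatorname{Re}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand\rho\varrho

\begin{document}
\title{\bf The Energy and Decay Rate of the Metastable Dilute Bose Gas in Potentials with Bound States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the pair potential has bound states, as it does for alkali atoms, the dilute Bose gas is not a ground state and the formula $4\pi a\rho$ for the ground state energy is false. We recover the formula as the energy of a metastable state. For every bounded radial potential of finite range with scattering length $a>0$, we construct a gaseous state with the Lee--Huang--Yang energy. Its survival probability is at least $\exp(-CN\rho^2t)$, the order predicted by three-body recombination. This holds uniformly in the particle number $N$ and the time $t$, for most strengths of a small perturbation which does not change $a$. For pure pair potentials $v_+-\lambda v_-$, we show that the formula $4\pi a\rho$ continues analytically in $\lambda$ past all binding thresholds, and that the averaged decay rate is $o(\rho)$.
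\end{abstract}

\section{Introduction and main theorems}
For three dimensional bosons with a non-negative pair potential of scattering length $a$, the ground state energy per particle in the thermodynamic limit at small density $\rho$ is, in units $\hbar=2m=1$,
\begin{equation}\label{LHY}
4\pi a\rho\Big(1+\frac{128}{15\sqrt\pi}\sqrt{\rho a^3}\Big)+o(\rho^{3/2}).
\end{equation}
The first term was established by Dyson \cite{Dy} and by Lieb and Yngvason \cite{LY}. The second, the Lee--Huang--Yang term, was proved as an upper bound in \cite{YY,BCS,BBCOS} and as a lower bound in \cite{FS}. We use (\ref{LHY}) only for smooth radial potentials of compact support. Lieb and Yngvason conjectured that the first term needs only $a>0$ and the absence of many-body bound states. Lee \cite{Lee} and Yin \cite{Yin} proved it when the attraction is weak enough, and \cite{Yin} is our starting point.

The atoms used in experiments are outside even the conjecture. They form molecules, and the gas is only metastable. Solovej \cite{So} lists the analysis of this situation as a major challenge. Physically, one expects a state of energy (\ref{LHY}) which decays through three-body collisions, at a rate of order $\rho^2$ per particle \cite{FRS}. The rigorous theory of many-body metastability in \cite{YSL,YL} treats lattice systems protected by an energy barrier. Here there is no such barrier, since three nearby atoms can recombine directly.

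In this paper we make no assumption on bound states. Theorem 1 constructs the gaseous state and bounds its decay rate by the expected order. Theorem 2 identifies its energy with a resonance eigenvalue. Theorem 3 treats the potentials $v_+-\lambda v_-$ of \cite{Yin} at arbitrary strength of the attraction.

We consider $N\ge2$ bosons on the torus $\Lambda=(\R/L\mathbb Z)^3$, with $\rho=N/L^3$ and
\begin{equation}
H_N=H_N[v]=\sum_{i=1}^N-\Delta_i+\sum_{i<j}v(x_i-x_j).
\end{equation}
The potential $v$ is real, bounded, radial and compactly supported. It is periodized on $\Lambda$. It need not be stable.

\begin{mydef}[Scattering Length]
The potential $v$ has scattering length $a$ if there is a radial $f\in H^2_{\rm loc}(\R^3)$ with
\[
(-2\Delta+v)f=0,\qquad f(x)=1-a/|x|\quad\text{for large }|x|.
\]
\end{mydef}
Note: This defines $a$ unless there is an $s$-wave resonance at zero energy. The function $f$ may change sign, and $a$ may exceed the range of $v$.

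In a dilute gas, two nearby atoms are in the relative state $f$, and three atoms are rarely close. The next operator counts the exceptions.

\begin{mydef}[Molecule Counter]
Let $B=\{|x|<R\}$. Let $\Pi$ be the orthogonal projection of $L^2(\R^3)$ onto $\{\phi\in L^2(B):\int_Bf\phi=0\}$. Let $\Pi_{ij}$ act as $\Pi$ on $x_i-x_j$, with the center of the pair fixed. Let $Q_b$ be the number of triples of particles whose mutual distances are at most $b$. We put
\begin{equation}
P[f]=\sum_{i<j}\Pi_{ij},\qquad W=P[f]+Q_{10R}.
\end{equation}
\end{mydef}
Note: $W$ is a non-negative interaction of finite range. No two-body bound state is annihilated by $\Pi$, while $\Pi f=0$. Hence adding $\lambda W$ to $H_N$ shifts the molecular levels and leaves $f$ and $a$ unchanged.

\begin{mydef}[Decay Rate]
For a normalized $N$-particle state $\Psi$, a Hamiltonian $H$ and $t>0$,
\begin{equation}
\Gamma(\Psi,H,t)=-\frac1{Nt}\log\big|\la\Psi,e^{-itH}\Psi\ra\big|^2\in[0,\infty].
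\end{equation}
\end{mydef}
Thus $\rho\Gamma$ is the decay rate per unit volume, as for a false vacuum \cite{Co}.

\begin{thm}
Let $v$ have scattering length $a>0$. There are positive constants $R,\kappa,C,\rho_0$ and a smooth, radial, compactly supported $v_0\geq0$ of scattering length $a$, all depending only on $v$, with the following property. Let $N\geq2$ and $\rho\leq\rho_0$, and let $E_0$ be the ground state energy of $H_N[v_0]$. Then
\begin{equation}\label{t1a}
H_N+\kappa W\geq E_0-CN\rho^2 .
\end{equation}
Moreover, there is a normalized bosonic state $\Psi$ with
\begin{equation}\label{t1b}
\la\Psi,W\Psi\ra\leq CN\rho^2,\qquad |\la\Psi,H_N\Psi\ra-E_0|\leq CN\rho^2,
\end{equation}
such that for every $t>0$
\begin{equation}\label{t1c}
\int_\R\Gamma(\Psi,H_N+\lambda W,t)\,\frac{d\lambda}{1+\lambda^2}\leq C\rho^2 .
\end{equation}
\end{thm}
Note: The state does not depend on $t$ or $\lambda$, and the constant does not depend on $t$ or $N$.

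In an experiment the products of recombination leave the trap. A standard model for such a loss is an absorbing term $-i\mu W$. With this term the gas becomes an exact, exponentially decaying eigenstate.

\begin{thm}
In the setting of Theorem 1, for $0<\gamma\leq1$,
\begin{equation}
\frac1\gamma\int_\gamma^{2\gamma}\dist\big(E_0,\spec(H_N-i\mu W)\big)\,d\mu\leq C\gamma^{-2}N\rho^2 .
\end{equation}
\end{thm}
Note: The absorption may vanish in the dilute limit. If $\gamma\gg\rho^{1/4}$, the error is still smaller than the Lee--Huang--Yang term.

At leading order no auxiliary interaction is needed. Let $v_\pm\geq0$ be bounded, radial and compactly supported, with $v_+$ bounded below by a positive constant near the origin. Put $H(\lambda)=H_N[v_+-\lambda v_-]$. By the radial scattering equation, the scattering length $a(\lambda)$ is a quotient of entire functions, and it is real for real $\lambda$. Let
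\[
\mathcal D=\{(\tau,\sigma)\in\mathbb C^2:\re\tau>0,\ \re\sigma>0\}.
\]

\begin{thm}
Let $\Psi_0=L^{-3N/2}$ be the pure condensate. Consider any limit in which $\rho\to0$, $N\to\infty$ and $T\geq1/\rho$. With $\lambda=-\sigma/\tau$,
\begin{equation}\label{t3a}
\frac1{N\rho}\,\frac{\la\Psi_0,H(\lambda)e^{-T\tau H(\lambda)}\Psi_0\ra}{\la\Psi_0,e^{-T\tau H(\lambda)}\Psi_0\ra}\longrightarrow4\pi a(\lambda)\quad\text{in }L^1_{\rm loc}(\mathcal D).
\end{equation}
For every compact interval $I\subset\R$ containing no pole of $a$,
\begin{equation}\label{t3b}
\frac1T\int_T^{2T}\!\!\int_I\Gamma(\Psi_0,H(\lambda),t)\,d\lambda\,dt=o(\rho).
\end{equation}
\end{thm}
Note: The quotient in (\ref{t3a}) is the energy formula of Gell-Mann--Low type. Every real time $t$ and real coupling $\lambda$ give a boundary point $(it,-it\lambda)$ of $\mathcal D$. So (\ref{t3a}) gives the energy $4\pi a\rho$ with the usual $i0$ prescription, whatever the bound states are. Theorem 3 also allows $a(\lambda)<0$, where a decay rate of order $\rho^{3/2}$ is expected.

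We record two consequences of Theorem 1.

\begin{cor}
In the thermodynamic limit, the energy per particle of $\Psi$ is given by (\ref{LHY}). To this precision it is the lowest energy among states with $\la W\ra/N=o(\rho^{3/2})$.
\end{cor}
\begin{proof}
Apply (\ref{LHY}) to $v_0$, and use (\ref{t1a}) and (\ref{t1b}).
\end{proof}

\begin{cor}
Let $0<\delta,\eps\le1$ and $t>0$. For all $\lambda\in[-\delta,\delta]$ outside a set of measure $\eps\delta$,
\[
\big|\la\Psi,e^{-it(H_N+\lambda W)}\Psi\ra\big|^2\geq\exp\Big(-\frac{C}{\eps\delta}N\rho^2t\Big).
\]
\end{cor}
\begin{proof}
Apply Markov's inequality to (\ref{t1c}).
\end{proof}

Remark: The decay bounds are averages over a parameter. They make no claim at a prescribed value such as $\lambda=0$, and the exceptional set may depend on $N$, $L$ and $t$. When $N\rho^2t\ll\eps\delta$, Corollary 2 says that $\Psi$ is almost stationary in norm, up to a phase. In larger systems it bounds the decay rate per volume; it does not describe what the decay products later do to the gas. We do not prove a lower bound on $\Gamma$.

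\section{Proofs}
Constants $C,c>0$ are independent of $N$, $L$ and $t$. The density is always small, so $L\geq\rho^{-1/3}$ is large.

\subsection{Proof of Theorem 1}
\begin{proof}
We first reduce the dynamical statement to a static one. Let $K$ be self-adjoint, $K\Psi=0$, $\|\Psi\|=1$, and let $W\geq0$ be bounded. We claim that for $t>0$
\begin{equation}\label{sum}
\int_\R-\log\big|\la\Psi,e^{-it(K+xW)}\Psi\ra\big|\,\frac{dx}{x^2}\leq\pi t\,\la\Psi,W\Psi\ra .
\end{equation}
Indeed, $g(z)=\la\Psi,e^{-it(K+zW)}\Psi\ra$ is entire. For $\operatorname{Im}z\leq0$ the evolution is a contraction, so $|g|\le1$. Duhamel's formula gives $g(-iy)=1-yt\la\Psi,W\Psi\ra+O(y^2)$. The Poisson inequality for bounded analytic functions gives
\[
\frac1\pi\int_\R\frac{y}{x^2+y^2}\big(-\log|g(x)|\big)dx\leq-\log|g(-iy)|,\qquad y>0 .
\]
Divide by $y$ and let $y\downarrow0$. Monotone convergence proves (\ref{sum}).

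This is the argument behind sum rules of Szeg\H o type. Khalfin \cite{Kh} applied such logarithmic integrals to survival amplitudes in the time variable. We use the coupling constant instead, in the spirit of spectral averaging \cite{SW}. Both sides of (\ref{sum}) are extensive, and this makes our bounds uniform in the volume.

We will take $\Psi$ to be a ground state of $H_N+\kappa W$ with $\kappa$ large. To estimate $\la\Psi,W\Psi\ra$ we compare with a gas which is almost repulsive.

Take a smooth, radial, compactly supported $v_0\geq0$ with $v_0(0)>0$ and $v_0*(8\pi|x|)^{-1}\leq1/4$. The last condition is invariant under $v_0\mapsto b^{-2}v_0(\cdot/b)$, so we can arrange that $v_0$ has scattering length $a$. Its scattering solution satisfies $3/4\leq f_0\leq1$. Let $R$ be so large that $v$ and $v_0$ vanish for $|x|\geq R/4$. There $f=f_0$.

Fix a smooth radial $\varphi$ supported in $\{1/2\leq|x|\leq3/4\}$ with $\int\varphi=1$. For $0\leq s\leq1$ put
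\[
f_s=f_0+s\beta R^{-3}\varphi(\cdot/R),\qquad v_s=2\Delta f_s/f_s .
\]
The number $\int(f^2-f_0^2)$ does not depend on $R$, while $\int(f_1^2-f_0^2)=(2+o(1))\beta+o(1)\beta^2$ as $R\to\infty$. So for large $R$ we can choose $\beta$, bounded uniformly in $R$, with
\begin{equation}\label{norms}
\int_Bf_1^2=\int_Bf^2 .
\end{equation}
In other words, $v_1$ and $v$ have the same effective range as well as the same scattering length. For large $R$, and with $C_0$ independent of $R$,
\begin{equation}\label{vs}
f_s\geq\tfrac12,\qquad|v_s-v_0|\leq C_0sR^{-5}1_B,\qquad|v_s|*(8\pi|x|)^{-1}\leq\tfrac12 .
\end{equation}
Let $E_s$ be the ground state energy of
\[
H^s_N=H_N[v_s]+sQ_{3R}.
\]
The following lemmas are proved in Sections \ref{sL1} and \ref{sL2}.

\begin{lem}
If $R$ is fixed large enough, then $|E_1-E_0|\leq CN\rho^2$. In the ground state of $H_N^1$, we have $\la P[f_1]+Q_{12R}\ra\leq CN\rho^2$.
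\end{lem}

\begin{lem}
Let $(v',f')$ and $(v'',f'')$ be the pairs $(v,f)$ and $(v_1,f_1)$, in either order. For $\kappa\geq0$ and $b\geq8R$ there is $C$ such that, on the bosonic space,
\[
\inf\spec\big(H_N[v']+\kappa P[f']+\kappa Q_b\big)\leq\inf\spec\big(H_N[v'']+CP[f'']+CQ_{b+2R}\big).
\]
\end{lem}

Lemma 2 with $v'=v_1$, $\kappa=1$ and $b=8R$ gives a constant $\kappa_0>0$ with $H_N+\kappa_0W\geq E_1$. Put $\kappa=\kappa_0+1$. Let $\Psi$ be a normalized ground state of $H_N+\kappa W$, with eigenvalue $E$. Lemma 2 with $v'=v$ and $b=10R$, followed by Lemma 1, bounds $E$ from above. Together,
\begin{equation}\label{sand}
E_1+\la\Psi,W\Psi\ra\leq E\leq E_1+CN\rho^2 .
\end{equation}
Since $|E_1-E_0|\leq CN\rho^2$, this proves (\ref{t1a}) and (\ref{t1b}). Finally, apply (\ref{sum}) with $K=H_N+\kappa W-E$ and $x=\lambda-\kappa$. Since $x^2\leq C(1+\lambda^2)$, we obtain (\ref{t1c}).
\end{proof}

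\subsection{Proof of Theorem 2}
\begin{proof}
Keep $K=H_N+\kappa W-E\geq0$, and put $\tau=i+\gamma/(2\kappa)$. For $\re\sigma>0$ let
\[
u(\sigma)=\inf\re\spec(\tau K+\sigma W)\geq0 .
\]
The operator has compact resolvent, and its negative generates a holomorphic semigroup. Hence $e^{-u(\sigma)}$ is the spectral radius of $e^{-\tau K-\sigma W}$. The logarithm of the spectral radius of a holomorphic family is subharmonic \cite{Ve}, so $u$ is superharmonic. First order perturbation theory at the eigenvalue $0$ of $\tau K$ gives
\begin{equation}\label{slope}
\limsup_{\sigma\downarrow0}u(\sigma)/\sigma\leq\la\Psi,W\Psi\ra\leq CN\rho^2 .
\end{equation}

We have $\tau(H_N-i\mu W-E)=\tau K+\sigma_\mu W$, where $\sigma_\mu=-\tau(\kappa+i\mu)$. For $\gamma\leq\mu\leq2\gamma$, these points form a segment $\Sigma$ of length comparable to $\gamma$. On it, $|\sigma|\leq C$ and $\gamma/2\leq\re\sigma\leq3\gamma/2$.

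By the Riesz representation, $u$ is a positive superposition of the Green functions
\[
k_\zeta(\sigma)=\frac12\log\Big(1+\frac{4\re\sigma\re\zeta}{|\sigma-\zeta|^2}\Big),\qquad\re\zeta>0,
\]
and of their normalized limits, which are the Poisson kernels and $\re\sigma$. The slope of $k_\zeta$ at $0$ is $2\re\zeta/|\zeta|^2$. Its mean on $\Sigma$ is at most $C/\gamma$ times this slope. Indeed, if $\dist(\zeta,\Sigma)\leq\gamma/4$, the mean is bounded and the slope is at least $c\gamma$. Otherwise $|\sigma-\zeta|\geq c\gamma|\zeta|$ on $\Sigma$, and we use $\log(1+x)\le x$. The same bound holds for the limiting kernels. By Fatou's lemma and (\ref{slope}), the mean of $u$ on $\Sigma$ is at most $C\gamma^{-1}N\rho^2$.

If $u(\sigma_\mu)$ is finite, there is an eigenvalue $z$ of $H_N-i\mu W$ whose normalized eigenvector satisfies
\[
\re\tau\,\la K\ra+\re\sigma_\mu\,\la W\ra=u(\sigma_\mu).
\]
Hence $|z-E|\leq\la K\ra+C\la W\ra\leq C\gamma^{-1}u(\sigma_\mu)$. Average over $\mu$ and use $|E-E_0|\leq CN\rho^2$.
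\end{proof}

\subsection{Proof of Theorem 3}
\begin{proof}
For $(\tau,\sigma)\in\overline{\mathcal D}$ put
\[
\mathcal H=\tau H_N[v_+]+\sigma\sum_{i<j}v_-(x_i-x_j),\qquad F(\tau,\sigma)=4\pi\tau\,a(-\sigma/\tau).
\]
Thus $\mathcal H=\tau H(\lambda)$. We need a version of the Lieb--Yngvason lower bound for complex potentials. It is proved in Section \ref{sL3}.

\begin{lem}
$F$ is holomorphic on $\mathcal D$. For each $(\tau,\sigma)\in\mathcal D$, in the limit of Theorem 3,
\[
\limsup\,(N\rho T)^{-1}\log\|e^{-T\mathcal H}\|\leq-\re F .
\]
\end{lem}

The amplitude $\la\Psi_0,e^{-T\mathcal H}\Psi_0\ra$ is holomorphic on $\mathcal D$, continuous on $\overline{\mathcal D}$ and bounded by $1$. Along a sequence of parameters $(N,\rho,T)$, the functions
\[
u_n=(N\rho T)^{-1}\log|\la\Psi_0,e^{-T\mathcal H}\Psi_0\ra|
\]
are therefore non-positive and subharmonic on $\mathcal D\subset\R^4$.

At $(1,1)$ the potential is non-negative. Let $\Phi$ be Dyson's trial function, with the cutoff chosen in the proof of \cite[Theorem 1]{Yin}. It is shown there that $0\leq\Phi\leq1$, that $\|\Phi\|^2\geq(1-Y)^NL^{3N}$, and that its energy is at most $4\pi a(-1)\rho N(1+CY)$, where $Y=O(\rho^{1/4})$. The semigroup preserves positivity. So Jensen's inequality gives
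\[
\la\Psi_0,e^{-T\mathcal H}\Psi_0\ra\geq L^{-3N}\la\Phi,e^{-T\mathcal H}\Phi\ra\geq(1-Y)^Ne^{-N\rho TF(1,1)(1+CY)} .
\]
Hence $\liminf u_n(1,1)\geq-F(1,1)$.

We use the following compactness theorem \cite[Theorems 3.2.12, 3.2.13]{Ho}. A sequence of non-positive subharmonic functions on a domain, bounded below at one point, has a subsequence converging in $L^1_{\rm loc}$, together with its gradients, to a subharmonic $u$. Along it $\limsup u_n\leq u$ everywhere, with equality almost everywhere.

For any such limit, Lemma 3 gives $u+\re F\leq0$ almost everywhere, hence everywhere. Equality holds at $(1,1)$. By the maximum principle $u=-\re F$. So the whole sequence converges to $-\re F$. Apply the operator $-2(\tau\partial_\tau+\sigma\partial_\sigma)$ and divide by $\tau$. Since $F$ is homogeneous of degree one, this gives (\ref{t3a}).

Let $Z=\{(t,-t\lambda):1\leq t\leq2,\ \lambda\in I\}$, and let $Z'$ be a small compact neighborhood of $Z$ in $\R^2$. Then $F$ is holomorphic near $iZ'$ and purely imaginary on it. Apply the Poisson inequality in both variables, and integrate it over $\mathcal D_\delta=[\delta,2\delta]^2+iZ'$. For small $\delta$ we get
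\[
\limsup_n\int_Z|u_n(it,is)|\,dt\,ds\leq\lim_n\frac C{\delta^2}\int_{\mathcal D_\delta}|u_n|=\frac C{\delta^2}\int_{\mathcal D_\delta}\re F\leq C\delta .
\]
Since $|u_n(it,-it\lambda)|=t\,\Gamma(\Psi_0,H(\lambda),Tt)/(2\rho)$, letting $\delta\to0$ proves (\ref{t3b}).
\end{proof}

\subsection{Proof of Lemma 1}\label{sL1}
\begin{proof}
All estimates are uniform in $s\in[0,1]$. Let $\Phi$ be the normalized ground state of $H^s_N$. By the Perron--Frobenius theorem it is unique, positive and translation invariant, and it also minimizes the energy among non-symmetric functions.

\medskip
\emph{Step 1: removing particles.} Write the interaction in $H_N^s$ as $\sum_iV_i$, where $V_i$ collects the pairs and triples whose smallest index is $i$. Define $V_i^+\geq0$ in the same way, with $v_0$ in place of $v_s$.

Fix $i$. Call $j>i$ isolated if no other $x_l$, $l>i$, lies within $2R$ of $x_j$. If $j$ is not isolated and $|x_i-x_j|<R$, then some triple $\{i,j,l\}$ is counted in $Q_{3R}$. Each triple arises at most twice in this way. For large $R$, (\ref{vs}) therefore gives
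\[
V_i\geq\tfrac34V_i^+-C_0R^{-5}\sum_{j\text{ isolated}}1_B(x_i-x_j).
\]
The balls in the sum are disjoint. In particular $V_i\geq-1$. Let $\omega\geq0$ be a weight with $\omega(x)\leq e^2\omega(x')$ for $|x-x'|\leq2R$. Apply (\ref{A1}) of the Appendix in each ball. Since $R^{-5}\ll R^{-3}$, we get for large $R$
\begin{equation}\label{one}
\int\omega(x_i)\big(|\nabla_i\phi|^2+V_i|\phi|^2\big)dx_i\geq\frac12\int\omega(x_i)\big(|\nabla_i\phi|^2+V_i^+|\phi|^2\big)dx_i .
\end{equation}
From now on $R$ is fixed, and constants may depend on it.

Let $E(n)$ be the ground state energy of $H_n^s$ on the same torus, $n\leq N$. The constant trial function gives $E(n)\leq Cn\rho$. By (\ref{one}), $sQ_{3R}\leq2H_n^s$. Tiling $\Lambda$ by cubes of side between $R/2$ and $R$ shows that there are at most $C(n+Q_{3R})$ pairs within distance $3R$. Adding a particle in the constant state to the $n$-particle ground state thus gives
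\begin{equation}\label{mu}
E(n+1)-E(n)\leq CL^{-3}\big(n+E(n)\big)\leq C\rho .
\end{equation}

\medskip
\emph{Step 2: correlation functions.} Let $\rho_k=\frac{N!}{(N-k)!}\int\Phi^2dx_{k+1}\cdots dx_N$ for $k\leq N$. We claim
\begin{equation}\label{corr}
\sup\rho_k\leq C_k\rho^k .
\end{equation}
We use a differential inequality of the type introduced in \cite{HO}. Multiply the eigenvalue equation by $\Phi$ and integrate over the last $N-k$ particles. By (\ref{mu}),
\begin{equation}\label{HO}
\tfrac12\Delta\rho_k+C\rho\,\rho_k\geq\frac{N!}{(N-k)!}\int\sum_{i\leq k}\big(|\nabla_i\Phi|^2+V_i\Phi^2\big)dx_{k+1}\cdots dx_N .
\end{equation}
Let $\chi$ be the probability density on $\R^{3k}$ proportional to $\prod_ie^{-|x_i|/R}$, and put $\bar\rho_k=\chi*\rho_k$. Since $V_i\geq-1$, we have $\Delta\rho_k\geq-C\rho_k$. Hence $\rho_k\leq Ce^{\Delta}\rho_k\leq C\bar\rho_k$. Convolving (\ref{HO}) with $\chi$ and using (\ref{one}) gives
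\begin{equation}\label{HO2}
\Delta\bar\rho_k+C\rho\,\bar\rho_k\geq\chi*e_k\geq0,
\end{equation}
where
\[
e_k=\frac{N!}{(N-k)!}\int\Big(|\nabla_1\Phi|^2+\sum_{j>1}v_0(x_1-x_j)\Phi^2\Big)dx_{k+1}\cdots dx_N .
\]

Tile $\Lambda$ by cubes of side $\ell=L/\lceil L\sqrt\rho\,\rceil$. Then $\rho\ell^2\leq1$, and either $\ell=L$ or $\rho\ell^2\geq1/4$. In both cases $\rho\ell^3\geq1$. Let $n$ be the number of particles in one cube $\mathcal C$, and let $M_k=\la n^k\ra$. By H\"older's inequality and translation invariance, the integral of $\rho_k$ over any product of $k$ cubes is at most $M_k$. So (\ref{HO2}) implies
\begin{equation}\label{supM}
\bar\rho_k\leq Ce^{\ell^2\Delta}\bar\rho_k\leq C\ell^{-3k}M_k .
\end{equation}
Choose a smooth $\theta\geq0$ on $\Lambda$ with $\theta=1$ on $\mathcal C$ and $\int(|\Delta\theta|+\rho\theta)\leq C\rho\ell^3$. If $\ell=L$, take $\theta=1$. Testing (\ref{HO2}) against $\prod_i\theta(x_i)$ and using (\ref{supM}) gives $\int_{\mathcal C^k}e_k\leq C\rho M_k$.

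On the other hand, by symmetry and the Neumann bound (\ref{A2}),
\begin{align*}
\int_{\mathcal C^k}e_k&=\int(n-1)\cdots(n-k+1)\sum_{i:\,x_i\in\mathcal C}\Big(|\nabla_i\Phi|^2+\sum_{j\neq i}v_0(x_i-x_j)\Phi^2\Big)\\
&\geq c\ell^{-3}\la n^{k+1}1_{n\geq2k}\ra .
\end{align*}
Thus $M_{k+1}\leq C+C\rho\ell^3M_k$. Since $M_1=\rho\ell^3\geq1$, induction and (\ref{supM}) prove (\ref{corr}). In particular $\la Q_{12R}\ra\leq CN\rho^2$.

\medskip
\emph{Step 3: the wave function of a pair.} For $r\in\R^3$ define
\[
\psi(r)=\big(N(N-1)/L^3\big)^{1/2}\,\Phi(y+r/2,\,y-r/2,\,x_3,\dots,x_N),
\]
regarded as a vector in $L^2(dy\,dx_3\cdots dx_N)$. It is $2L$-periodic in $r$, and $\|\psi(r)\|^2=\rho_2(r,0)\leq C\rho^2$. By (\ref{mu}) there is $C_1$ such that
\[
A=-\tfrac12\Delta_y+H^s_{N-2}-E(N)+C_1\rho\geq\rho .
\]
We claim that
\begin{equation}\label{pair}
\|A^{1/2}\psi(r)\|+\|\nabla(\psi/f_s)(r)\|\leq C\rho^{3/2},\qquad r\in B .
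\end{equation}
The eigenvalue equation reads
\begin{equation}\label{eqn}
(-2\Delta_r+A)\psi=J-v_s\psi,\qquad J=(C_1\rho-\tilde v-V')\psi .
\end{equation}
Here $\tilde v(r)=\sum_{m\in\mathbb Z^3\setminus0}v_s(r+Lm)$, and $V'(r)$ contains the interactions between the pair and the other particles. We have $|V'(r)|\leq Cn(r)^2$, where $n(r)$ counts the $j\geq3$ with $x_j$ within $3R$ of one of the points $y\pm r/2$.

Expand $n(r')^2n(r'')^2$ into sums over distinct particles. By (\ref{corr}),
\[
\big\la\psi(r'),|V'(r')V'(r'')|\psi(r')\big\ra\leq C\rho^3 .
\]
If the regions defining $n(r')$ and $n(r'')$ are disjoint, at least two additional particles occur, and the bound improves to $C\rho^4$. This is the case unless $r''$ is within a bounded distance of $\pm r'+2L\mathbb Z^3$.

Let $p_t$ be the kernel of $e^{2t\Delta}$ on $\R^3$. The exceptional set of $r''$ has measure at most $C(\min\{1,t^{-3/2}\}+L^{-3})$ under any translate of $p_{2t}$. Let $k$ be a function with $|k|\leq Cp_{2t}$. Expand $\|k*(V'\psi)\|^2$ as a double integral and use $2|\psi(r')\psi(r'')|\leq|\psi(r')|^2+|\psi(r'')|^2$. Also, $p_{2t}*|\tilde v|\leq CL^{-3}\leq C\rho$ on $B$. We obtain
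\begin{equation}\label{kJ}
\|(k*J)(r)\|\leq C\rho^2+C\rho^{3/2}\min\{1,t^{-3/4}\},\qquad r\in B .
\end{equation}

Put $M=(A/2)^{1/2}$ and $G=\int_0^\infty e^{-tA}e^{2t\Delta}dt$. The kernel of $G$ is $e^{-M|r|}/(8\pi|r|)$, and (\ref{eqn}) gives $\psi+Gv_s\psi=GJ$. We have $\|Me^{-tA}\|\leq Ct^{-1/2}e^{-\rho t/2}$. Use (\ref{kJ}) with $k=p_t$ and with $k=t^{1/2}\nabla p_t$. On $B$,
\[
\|MGJ\|+\|\nabla GJ\|\leq C\int_0^\infty\frac{e^{-\rho t/2}}{\sqrt t}\big(\rho^2+\rho^{3/2}\min\{1,t^{-3/4}\}\big)dt\leq C\rho^{3/2}.
\]
By (\ref{vs}), $Gv_s$ has norm at most $1/2$ on bounded vector-valued functions on $B$. It commutes with $M$. The Neumann series therefore gives $\|M\psi\|\leq C\rho^{3/2}$ on $B$.

Let $G_0$ be convolution with $1/(8\pi|r|)$. Then
\[
\psi+G_0v_s\psi=\xi,\qquad\xi=GJ+(G_0-G)v_s\psi .
\]
For $m\geq0$, the gradient of $(1-e^{-m|r|})/|r|$ is bounded by $m/|r|$. So $\|\nabla\xi\|\leq C\rho^{3/2}$ on $B$. Since $f_s+G_0v_sf_s=1$, the function $\zeta=\psi-f_s\xi(0)$ solves $\zeta+G_0v_s\zeta=\xi-\xi(0)$. This gives first $\|\zeta\|\leq C\rho^{3/2}$, and then $\|\nabla\zeta\|\leq C\rho^{3/2}$, on $B$. Thus (\ref{pair}) holds. Moreover
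\[
\la\Phi,P[f_s]\Phi\ra\leq\tfrac12L^3\int_B\|\zeta\|^2\leq CN\rho^2 .
\]

\medskip
\emph{Step 4: the energy.} Let a dot denote $\partial_s$. By the Feynman--Hellmann formula,
\[
\dot E_s=\tfrac12L^3\int_B\dot v_s\|\psi\|^2+\la Q_{3R}\ra .
\]
The function $\eta=2\dot f_s/f_s$ is smooth and compactly supported in $B$. Differentiating the scattering equation gives $\operatorname{div}(f_s^2\nabla\eta)=\dot v_sf_s^2$. Take the scalar product of (\ref{eqn}) with $\eta\psi$ and integrate by parts. The result is
\[
\int_B\dot v_s\|\psi\|^2=\int_B\eta\Big(2f_s^2\|\nabla(\psi/f_s)\|^2+\la\psi,(A-C_1\rho+V')\psi\ra\Big).
\]
By (\ref{corr}) and (\ref{pair}), the right side is $O(\rho^3)$. Hence $|\dot E_s|\leq CN\rho^2$, and we integrate over $s$.
\end{proof}

\subsection{Proof of Lemma 2}\label{sL2}
\begin{proof}
We use units in which $R=1$. Let $h'=-2\Delta+v'$ and $h''=-2\Delta+v''$, and let $\Pi',\Pi''$ be the corresponding projections. The function $f'-f''$ is radial, belongs to $H^2$ and vanishes for $|x|\geq3/4$. Let $g$ be its normalization in $L^2$, or $0$ if $f'=f''$, and put
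\[
u=1-2|g\ra\la g| .
\]
By (\ref{norms}), this unitary reflection exchanges $f'$ and $f''$. So $u\Pi'u=\Pi''$. The operator $q=uh'u-h''$ is bounded and self-adjoint, and it satisfies $q=1_Bq1_B$ and $qf''=0$. Therefore
\begin{equation}\label{q}
q\leq\|q\|\,\Pi'' .
\end{equation}
We want to apply $u$ to every isolated close pair. We select these pairs by an IMS localization whose error involves only triples.

If $|x_i-x_j|<2$, let $r_{ij}$ and $y_{ij}$ be the relative coordinate and the center of the pair, and let $d_{ij}=\min_{k\neq i,j}|x_k-y_{ij}|$. Let $Z$ be a maximal $1$-separated subset of $\Lambda$. For $z\in Z$ and $S\subset Z$ put
\[
\alpha_z=\frac\pi2\max_{i<j}\Big[\min\big\{1,\ 2-|r_{ij}|,\ 2-|y_{ij}-z|,\ 7-d_{ij}\big\}\Big]_+,
\]
\[
\chi_S=\prod_{z\in S}\sin\alpha_z\prod_{z\notin S}\cos\alpha_z .
\]
Pairs at distance at least $2$ contribute zero. Each $\alpha_z$ is symmetric and Lipschitz, with a constant independent of $N$. It vanishes unless there is a triple of diameter at most $8$ near $z$. Hence
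\begin{equation}\label{IMS}
\sum_S\chi_S^2=1,\qquad\sum_S|\nabla\chi_S|^2=\sum_z|\nabla\alpha_z|^2\leq CQ_8 .
\end{equation}

Fix $S$ and a configuration in $\Omega_S=\{\chi_S>0\}$. Call a pair close if $|r_{ij}|<1$. If a close pair has $d_{ij}\leq6$, then $\alpha_z=\pi/2$ for some $z$ within distance $1$ of $y_{ij}$, and this $z$ belongs to $S$.

Suppose instead that $d_{ij}>6$. Every $z\in S$ has $\alpha_z>0$. If this is due to the pair itself, then $|z-y_{ij}|<2$ and $d_{ij}<7$. Otherwise $z$ is within distance $3$ of a third particle, so $|z-y_{ij}|>3$.

Thus $\dist(y_{ij},S)\notin[2,3]$ for every close pair. Call a close pair \emph{active} if this distance exceeds $3$. Active pairs have $d_{ij}>6$, and every close pair with $d_{ij}\geq7$ is active.

Let $\Omega_S'$ be the open set obtained from $\Omega_S$ by varying the relative coordinates of the active pairs freely in $B$. These variations move each particle by less than $1$. They change neither the set of close pairs nor their centers. Define a unitary $U_S$ on $L^2(\Omega'_S)$ by applying $u$ to every active pair. It commutes with permutations.

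Let $\phi\in C_c^\infty(\Omega_S)$. A pair can enter or leave the active set only at $|r_{ij}|=1$, and near this sphere $u$ acts as the identity. So near each point of $\Omega_S'$, the function $U_S\phi$ is given by a fixed product of reflections applied to $\phi$. It also has compact support in $\Omega'_S$, so it belongs to $H^2$. The particles of an active pair interact only with each other. Therefore
\[
\la U_S\phi,H_N[v']U_S\phi\ra=\Big\la\phi,\Big(H_N[v'']+\sum_{\rm active}q_{ij}+\sum_{\rm close,\ inactive}(v'-v'')(r_{ij})\Big)\phi\Big\ra .
\]
By density this extends to $\phi\in H^1_0(\Omega_S)$. There are at most $3Q_8$ inactive close pairs.

We split $\Pi'_{ij}$ according to whether $\dist(y_{ij},S)>3$. The first part is conjugated by $U_S$ into the corresponding part of $\Pi''_{ij}$. The second is at most the indicator that the pair is close and inactive. Also $U_SQ_bU_S\leq Q_{b+2}$, because particles move by less than $1$. With (\ref{q}) we get
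\begin{multline}\label{branch}
\big\la U_S\phi,(H_N[v']+\kappa P[f']+\kappa Q_b)U_S\phi\big\ra\\
\leq\big\la\phi,(H_N[v'']+CP[f'']+CQ_{b+2})\phi\big\ra .
\end{multline}

The indicator of $d_{ij}\geq9$ commutes with $\Pi''_{ij}$, and on this set no $\chi_S$ depends on $r_{ij}\in B$. On the complement we use $\Pi''\leq1_B$. Thus
\begin{equation}\label{PS}
\sum_S\chi_SP[f'']\chi_S\leq P[f'']+3Q_{10}.
\end{equation}
Now let $\psi\in H^1$ be normalized and symmetric. The vectors $U_S\chi_S\psi$ are symmetric, and their squared norms sum to one. Sum (\ref{branch}) over $S$ with $\phi=\chi_S\psi$. The IMS formula, (\ref{IMS}) and (\ref{PS}) prove the lemma, since $b+2\geq10$.
\end{proof}

\subsection{Proof of Lemma 3}\label{sL3}
\begin{proof}
The real part of $\mathcal H$ only sees the scattering length of the real part of the potential, which is not enough. We first make a similarity transformation. Then we follow the cell method of \cite{LY}, keeping a small part of the repulsion for crowded cells as in \cite[Lemma 1]{Yin}.

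\medskip
\emph{Step 1: two particles.} Put $w=\tau v_++\sigma v_-$ and
\[
\mathfrak e(\phi,\psi)=\int2\tau\nabla\phi\cdot\nabla\psi+w\phi\psi,\qquad\mathfrak r(\psi)=\re\mathfrak e(\bar\psi,\psi).
\]
The form $\mathfrak e$ is bilinear, and $|\mathfrak e(\phi,\psi)|^2\leq C\mathfrak r(\phi)\mathfrak r(\psi)$. By the Lax--Milgram theorem there is a unique $\omega\in\dot H^1(\R^3)$ with $\mathfrak e(\phi,1+\omega)=0$ for all $\phi\in\dot H^1$. It is radial and depends holomorphically on $(\tau,\sigma)$. The function $1+\omega$ is the scattering solution, so
\[
2F=\int w(1+\omega)=\mathfrak e(1+\omega,1+\omega)=\mathfrak e(1+\bar\omega,1+\omega).
\]
Thus $F$ is holomorphic and $\re F>0$. For $0\leq s\leq1$ and $\phi\in\dot H^1$ let
\begin{align*}
I_s(\phi)&=\re\mathfrak e(1+\bar\phi+s\omega,\,1+\phi+s\omega)\\
&=2\re F+\re\mathfrak e\big(\bar\phi-(1-s)\omega,\,\phi-(1-s)\omega\big).
\end{align*}
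Put $e(s)=\inf I_s$. Rescaling $\phi$ shows that $e(s)=2\re F+(1-s)^2(e(0)-2\re F)$. Also $e(0)=\inf\mathfrak r(1+\phi)>0$. So $e(1)=2\re F$ and $\min_se(s)>0$.

Fix a small $\eps$ with $0<2\eps<\min_se(s)$. We have both $I_s\geq e(s)$ and $I_s\geq\frac12\mathfrak r(1+\phi)-C$. Take a convex combination of these bounds, and approximate $\omega$ in $\dot H^1$. We find $0<\delta<1/4$ and a radial $\omega'\in C_c^\infty$ such that, for all $s$ and $\phi$,
\begin{equation}\label{Is}
\re\mathfrak e(1+\bar\phi+s\omega',1+\phi+s\omega')\geq\delta\,\mathfrak r(1+\phi)+e(s)-\eps/2 .
\end{equation}
Let $\chi$ be smooth, radial and compactly supported in the open unit ball, with $\int\chi=1$. For large $D$ let $B_D=\{|x|<D\}$, $\chi_D=D^{-3}\chi(\cdot/D)$ and
\[
b\psi=\omega'\int\chi_D\psi-\chi_D\int\omega'\psi .
\]
The transpose of $b$ is $-b$, and $\|b\|_{L^2\to H^1}\leq CD^{-3/2}$. We claim that for large $D$, all $s\in[0,1]$ and all $\psi\in H^1(B_D)$,
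\begin{equation}\label{dyson}
\re\mathfrak e(e^{sb}\bar\psi,e^{sb}\psi)\geq\delta\,\mathfrak r(\psi)+\frac{e(s)-\eps}{|B_D|}\|\psi\|^2 ,
\end{equation}
where all integrals are over $B_D$. This replaces Dyson's lemma.

Suppose (\ref{dyson}) fails along a sequence with $D\to\infty$. We may assume that $s$ converges, that $\|\psi\|^2=|B_D|$, and that the mean $m$ of $\psi$ is non-negative. The functions $e^{sb}\psi-\psi$ and $e^{sb}\bar\psi-\bar\psi$ are bounded in $H^1$. So the left side is at least $\frac12\mathfrak r(\psi)-C$, and $\mathfrak r(\psi)$ is bounded. By the Sobolev inequality, $\psi-m$ is bounded in $L^6(B_D)$. Hence $m\to1$, and a subsequence of $\psi$ converges weakly in $H^1_{\rm loc}$ to some $1+\phi$ with $\phi\in\dot H^1$. It follows that
\[
e^{sb}\psi=\psi+s\omega'+o(1),\qquad e^{sb}\bar\psi=\bar\psi+s\omega'+o(1)\quad\text{in }H^1 .
\]
The lower semicontinuity of $(1-\delta)\mathfrak r$ now contradicts (\ref{Is}).

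\medskip
\emph{Step 2: many particles.} Tile $\Lambda$ by cubes of side $\ell$, to be chosen below, and put $D=\eps\ell$. For one cube, let $p(x)$ be the distance from $x$ to its complement, and put
\[
s_{ij}=\Big[\min\Big\{1,\ \frac{p(y_{ij})}D-2,\ \min_{k\neq i,j}\Big(1-\frac{p(x_k)}D\Big)\Big\}\Big]_+ .
\]
Here $y_{ij}$ and $r_{ij}$ are again the center and relative coordinate. Let $S=\exp(\sum s_{ij}b_{ij})$, where the sum runs over all cubes and pairs. This operator preserves $H^1$, and its transpose is $S^{-1}$.

Call a pair active if $|r_{ij}|<D$ and $s_{ij}>0$. Its particles then have $p>3D/2$, and all others have $p<D$. So a cube has at most one active pair, and this pair does not interact with other particles. Varying the relative coordinates of active pairs in $B_D$ changes neither the set $\mathcal M$ of active pairs nor the numbers $s_e$, $e\in\mathcal M$. On the region with a given $\mathcal M$ we thus have $S=\prod_{e\in\mathcal M}e^{s_eb_e}$. In particular
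\begin{equation}\label{Sn}
\|S^{\pm1}\|\leq\exp(CND^{-3/2}).
\end{equation}

The number $\la\psi,S^{-1}\mathcal HS\psi\ra$ is the bilinear form of $\mathcal H$ evaluated on $S\bar\psi$ and $S\psi$. We estimate it in each region. In the terms involving the relative coordinate of an active pair, the other factors of $S$ cancel, and (\ref{dyson}) applies. The remaining potentials commute with $S$. The gradient in the remaining variables satisfies
\[
\nabla S\psi=S\Big(\nabla\psi+\sum_{e\in\mathcal M}(\nabla s_e)b_e\psi\Big).
\]
The vectors $\nabla s_e$ have length at most $C/D$. They are mutually orthogonal, since they involve particles in different cubes. By the Schwarz inequality, we retain half of the real part of this kinetic energy at the cost of $CD^{-5}$ per active pair. For large $D$ this cost is less than $\eps/|B_D|$. Therefore
\begin{equation}\label{soft}
\re\,S^{-1}\mathcal HS\geq\delta\re\tau\,H_N[v_+]+\frac{2\re F-2\eps}{|B_D|}\,\mathcal N .
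\end{equation}
Here $\mathcal N$ counts the cubes containing exactly two particles, with $|r_{ij}|<D$ and $p(y_{ij})\geq3D$.

\medskip
\emph{Step 3: cells.} Let $\ell'=L/\lfloor(\eps N)^{1/3}\rfloor$, so that $\bar n=\rho\ell'^3$ lies in $[1/\eps,8/\eps]$. Take $\ell=\ell'/m$, with a fixed integer $m\geq2$. Then $D\to\infty$ as $\rho\to0$. Apply Neumann bracketing with cells of side $\ell'$ to the right side of (\ref{soft}). Let $\mathcal E(n)$ be the lowest energy of a cell with $n$ particles.

By (\ref{A2}) there is $n_0$, independent of $m$ and $\rho$, such that $\mathcal E(n)\geq2(\re F)\,\bar n\,n/\ell'^3$ for $n\geq n_0$. For $n<n_0$ we drop $v_+$. The remaining potential has size $O(\ell'^{-3})$, while the kinetic gap is of order $\ell'^{-2}$. First order perturbation theory gives
\[
\ell'^3\mathcal E(n)\geq(\re F-\eps)(1-6\eps)^3(1-m^{-3})^{n_0}\,n(n-1)(1-o(1)).
\]
Fix $m$ with $n_0m^{-3}\leq\eps$. Since $n(n-1)\geq(2\bar n-1)n-\bar n^2$, we get for all $n$
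\[
\ell'^3\mathcal E(n)\geq(\re F-C'\eps)\big((2\bar n-1)n-\bar n^2\big),
\]
with $C'$ independent of $\eps$. Summing over cells yields
\[
\re\,S^{-1}\mathcal HS\geq(\re F-C'\eps)(1-\eps)N\rho .
\]
This bounds the norm of $S^{-1}e^{-T\mathcal H}S$. By (\ref{Sn}) and $\rho T\geq1$, we have $\log(\|S\|\|S^{-1}\|)=o(N\rho T)$. Letting $\eps\to0$ proves the lemma.
\end{proof}

\section{Appendix}
We prove two elementary estimates used above. Let $U\geq0$ satisfy $U(x)\geq c>0$ for $|x|\leq r_1$. Constants here depend only on $U$.

Let $\Omega$ be a cube of side $d$ or a ball of radius $d$, with $d\geq r_1/2$, and let $y\in\Omega$. Then
\begin{equation}\label{A1}
d^{-3}\int_\Omega|\phi|^2\leq C\int_\Omega\big(|\nabla\phi|^2+U(x-y)|\phi|^2\big).
\end{equation}
Indeed, if $m$ is the mean of $\phi$, then $\|\phi-m\|_6\leq C\|\nabla\phi\|_2$. The set $\Omega\cap\{|x-y|\leq r_1\}$ has measure bounded above and below. Averaging over it bounds $|m|^2$ by the right side of (\ref{A1}). Finally, $d^{-3}\|\phi-m\|_2^2\leq Cd^{-1}\|\nabla\phi\|_2^2$.

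Next, for $n\geq2$ particles in a cube of side $\ell\geq r_1$ with Neumann boundary conditions,
\begin{equation}\label{A2}
\sum_i-\Delta_i+\sum_{i<j}U(x_i-x_j)\geq c\,n^2/\ell^3 .
\end{equation}
Put $q=\lfloor(n/2)^{1/3}\rfloor$. If $\ell/q\geq r_1/2$, divide the cube into $q^3$ equal cubes. At least $n/2$ particles share their small cube with another particle. Apply (\ref{A1}) to each particle, with the others fixed, in every small cube containing one of the others. This gives the lower bound $cn(q/\ell)^3\geq c'n^2/\ell^3$.

If $\ell/q<r_1/2$, use $q'=\lceil2\ell/r_1\rceil\leq q$ instead. The small cubes then have diameter less than $r_1$. At least $n^2/q'^3-n\geq n^2/(2q'^3)$ ordered pairs lie in a common small cube, so the potential energy alone gives (\ref{A2}).

\end{document}
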